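\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Car}{\operatorname{Car}}

\title[Smooth families without sections]{Smooth families over the projective line without sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, every smooth projective family over $\PP^1$ has a section, by work of Seidel and McDuff in symplectic topology. We show that this fails in every positive characteristic, even for families with simply connected fibers and with multisections of degrees $2$ and $3$. In fact, for any $g$ and $r$ we construct such a family in which every multisection of genus at most $g$ has inseparable degree at least $p^r$. We also construct smooth families in which the class of a fiber vanishes in Hodge or in de Rham cohomology.
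\end{abstract}

\maketitle

\section{Introduction}

By theorems of Graber--Harris--Starr \cite{GHS} and de Jong--Starr \cite{dJS}, a projective family of varieties over a curve has a section if its general fiber is smooth and separably rationally connected. When the base is $\PP^1_{\mathbb C}$ and no fiber is singular, the hypothesis on the fibers can be dropped. This follows from the invertibility of the Seidel element of a Hamiltonian fibration (\cite{Seidel}, \cite{LMP}, \cite{McDuff}):

\begin{thm}[Seidel, McDuff]\label{thm:seidel}
Every smooth surjective morphism from a complex projective variety to $\PP^1$ has a section.
\end{thm}

Pieloch \cite{Pieloch} has shown that one singular fiber may be allowed. Abouzaid--McLean--Smith \cite{AMS} have shown that, for a morphism as in Theorem \ref{thm:seidel}, the Leray spectral sequence degenerates over $\mathbb Z$. All of these proofs use pseudo-holomorphic curves. The statement of Theorem \ref{thm:seidel}, which is the subject of a question of Starr \cite{Starr}, makes sense over any algebraically closed field, and one may ask whether it holds in that generality. We show that it does not.

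Let $k$ be an algebraically closed field of characteristic $p>0$. Curves will be smooth, connected and projective, and fibers will be geometric fibers. A variety is \emph{simply connected} if it is connected and its \'etale fundamental group is trivial. A \emph{multisection} of $\pi:X\to\PP^1$ is a morphism $u:C\to X$ from a curve such that $\pi\circ u$ is nonconstant. Its degree is that of $\pi\circ u$.

\begin{thm}\label{thm:main}
For all integers $g\geq 0$ and $r\geq 1$, there is a smooth projective morphism $\pi:X\to\PP^1_k$ with the following properties.
\begin{enumerate}
\item All fibers of $\pi$ are simply connected.
\item There are multisections of degrees $2$ and $3$.
\item For every multisection $u:C\to X$ of genus at most $g$, the map $\pi\circ u$ factors through the Frobenius morphism $C\to C^{(p^r)}$.
\end{enumerate}
In particular, $\pi$ has no section.
\end{thm}

By (1) and (2), neither the fundamental group nor the index of the generic fiber accounts for the absence of sections. If these two conditions are dropped, there are examples of small dimension in which the obstruction is cohomological.

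\begin{thm}\label{thm:cohomology}
There are smooth projective morphisms $\pi:X\to\PP^1_k$ with connected fibers of each of the following kinds.
\begin{enumerate}
\item The fibers are surfaces, and $\pi^*:H^1(\PP^1,\Omega^1)\to H^1(X,\Omega^1)$ is zero.
\item The fibers are fourfolds, and $\pi^*:H^2_{\mathrm{dR}}(\PP^1)\to H^2_{\mathrm{dR}}(X)$ is zero. Hence the de Rham Leray spectral sequence does not degenerate at $E_2$, and the class of a fiber is divisible by $p$ in $H^2_{\mathrm{cris}}(X/W(k))$.
\end{enumerate}
In both cases the degree of every multisection is divisible by $p$.
\end{thm}

\begin{rem}
The closest earlier results that we know concern abelian schemes.
\begin{itemize}
\item Moret-Bailly \cite{MB} constructed a nonconstant family of supersingular abelian surfaces over $\PP^1$. The threefold in Theorem \ref{thm:cohomology} (1) is a torsor under this family, and all of our examples are built from variants of his construction.
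\item Lai--Longhi--Suzuki--Tan--Trihan \cite{LLSTT} relate the Tate--Shafarevich group of an abelian variety over a function field to a group scheme whose identity component is unipotent and may have positive dimension. Yuan \cite[Theorem 1.3]{Yuan} proves that, for an abelian scheme over $\PP^1$ with nef Hodge bundle, the part of this group killed by powers of Frobenius vanishes.
\end{itemize}
The existence of a nontrivial torsor as in Theorem \ref{thm:cohomology} (1) is to be expected from this theory. We include it because its short proof shows the mechanism behind the other two results.
\end{rem}

\begin{rem}
Relative dimension two is the smallest possible. A smooth family of curves of genus zero has a section by Tsen's theorem, and one of genus at least two over $\PP^1$ is constant \cite{Szpiro}. In genus one the Jacobian is a constant elliptic curve $E$. A projective $E$-torsor comes from an $E[n]$-torsor for some $n$, and these are trivial on $\PP^1$.
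\end{rem}

We obtain Theorem \ref{thm:main} from a statement over an arbitrary base, which is better suited to induction.

\begin{prop}\label{prop:general}
Let $B$ be a smooth connected projective variety over $k$, and let $g\geq0$ and $r\geq1$. Let $\Gamma\subset B$ be a reduced closed subscheme, possibly empty, which receives no nonconstant morphism from a curve of genus at most $g$. Then there is a smooth projective morphism $\pi:X\to B$ such that:
\begin{enumerate}
\item all fibers of $\pi$ are simply connected;
\item $\pi$ has a section over $\Gamma$;
\item for every morphism $u:C\to X$ from a curve of genus at most $g$, the map $\pi\circ u$ factors through $C\to C^{(p^r)}$.
\end{enumerate}
\end{prop}

The invariant differential of a supersingular elliptic curve $E$ is locally exact and has no zeros. We use this to construct inseparable covers of $B\times E^n$ that are smooth over $B$ and on which prescribed linear relations hold among $1$-forms. For suitable relations, the forms coming from $B$ must vanish on all curves of small genus. We then kill the fundamental group of the fibers by taking cyclic quotients. A single quotient acquires sections along the fixed locus, so we take the fiber product of two of them over an auxiliary line, with disjoint branch points.

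\begin{rem}
The inseparable covers are those of Rudakov--Shafarevich \cite{RS} and Ekedahl \cite{Ekedahl}. Locally exact forms without zeros also underlie Raynaud's counterexample to Kodaira vanishing \cite{Raynaud}, which Bernasconi--Valloni \cite{BV} have related to Brauer--Manin obstructions. The fiber product is modeled on Schoen's threefolds \cite{Schoen}. Simply connected varieties over global function fields with no rational points and no Brauer--Manin obstruction were constructed by orbifold methods in \cite{KPS}. The additional constraint here is that no fiber may degenerate.
\end{rem}

\section{Inseparable covers}

\subsection{Locally exact subbundles}

Let $Z$ be a smooth connected variety. We use two standard facts \cite[\S 5, \S 7]{Katz}.

First, the Cartier operator $\Car$ is an additive map from closed $1$-forms to $1$-forms which commutes with pull-back and satisfies
\begin{equation}
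\Car(f^p\eta)=f\Car(\eta),\qquad \Car(h^{p-1}dh)=dh.
\end{equation}
Its kernel consists of the forms that are exact locally in the Zariski topology.

Second, let $F$ be the absolute Frobenius and $V$ a vector bundle. Then $F^*V$ has a canonical connection $\nabla$, for which the sections $v^{[p]}:=F^*v$ are horizontal. The pull-back by $F$ of a bundle map is horizontal. For a line bundle $M$ we have $F^*M=M^p$.

\begin{defn}
A subbundle $\cN\subset\Omega^1_Z$ is \emph{locally exact} if every point has a Zariski neighborhood on which $\cN$ has a basis $dh_1,\dots,dh_\rho$, where the $h_j$ are regular functions.
\end{defn}

The next lemma is a form of the correspondence between foliations and inseparable morphisms \cite{RS, Ekedahl}.

\begin{lemma}\label{lem:cover}
Let $\cN\subset\Omega^1_Z$ be locally exact of rank $\rho$. There is a smooth variety $Z(\cN)$ and a finite flat universal homeomorphism $Z(\cN)\to Z$ with the following properties.
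\begin{enumerate}
\item Over an open set $U$ on which $dh_1,\dots,dh_\rho$ is a basis of $\cN$, the cover is
\begin{equation}\label{eq:local}
\{y_1^p=h_1,\ \dots,\ y_\rho^p=h_\rho\}\subset U\times\mathbb A^\rho.
\end{equation}
In particular, local sections of $\cN$ pull back to zero in $\Omega^1_{Z(\cN)}$.
\item If $Z\to S$ is smooth and $\cN\to\Omega^1_{Z/S}$ is injective at every point, then $Z(\cN)\to S$ is smooth.
\item A group action on $Z$ that preserves $\cN$ lifts to $Z(\cN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the function field of $Z$, and put $K_\cN=\{h\in K: dh\in\cN\otimes K\}$. Functions $h_1,\dots,h_\rho$ as in (1) extend to a $p$-basis of $K$, so $K_\cN=K^p(h_1,\dots,h_\rho)$. Define $Z(\cN)$ to be the normalization of $Z$ in
\[
K_\cN^{1/p}=K(h_1^{1/p},\dots,h_\rho^{1/p}).
\]
The scheme \eqref{eq:local} is finite, flat and universally homeomorphic over $U$. The differentials of its equations are the $-dh_j$. By the Jacobian criterion it is smooth over $k$, and under the hypothesis of (2) it is smooth over $S$. It is therefore normal and integral with function field $K_\cN^{1/p}$, so it is the inverse image of $U$ in $Z(\cN)$. This proves (1) and (2).

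For (3), an automorphism of $K$ extends uniquely to $K^{1/p}$. If it preserves $K_\cN$, then the extension preserves $K_\cN^{1/p}$.
\end{proof}

For the rest of the paper, we fix a supersingular elliptic curve $E$ and a group automorphism $\sigma$ of $E$ of prime order $\ell\neq p$, as follows.
\begin{itemize}
\item If $p$ is odd, then $E$ is any supersingular curve, $\ell=2$ and $\sigma=-1$.
\item If $p=2$, then $E$ is $y^2+y=x^3$, $\ell=3$, and $\sigma$ multiplies $x$ by a primitive cube root of unity.
\end{itemize}
Let $\omega$ be a nonzero invariant differential on $E$. Then $\sigma^*\omega=\zeta\omega$ for a primitive $\ell$-th root of unity $\zeta$. Supersingularity means that $\Car(\omega)=0$, so $\omega$ is locally exact. We write $\omega_\nu$ for its pull-back from the $\nu$-th factor of $E^n$.

\subsection{The class of a fiber}

Let $t$ be the coordinate on $\PP^1$ and let $s=1/t$. Up to sign, the \v Cech cocycle $dt/t$ on the standard cover represents $c_1(\cO(1))$. This class generates both $H^1(\PP^1,\Omega^1)$ and $H^2_{\mathrm{dR}}(\PP^1)$.

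\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
\emph{Part (1):} On the two standard charts of $Z=\PP^1\times E^2$, consider the forms
\begin{equation}
\Theta=\omega_1+t^p\omega_2-dt,\qquad s^p\Theta=s^p\omega_1+\omega_2+s^{p-2}ds.
\end{equation}
If $\omega_\nu=d\lambda_\nu$ locally, these are the differentials of $\lambda_1+t^p\lambda_2-t$ and $s^p\lambda_1+\lambda_2-s^{p-1}$. Their images in $\Omega^1_{Z/\PP^1}$ have no zeros. So they span a locally exact line subbundle $\cN$, and $X=Z(\cN)$ is smooth and projective over $\PP^1$ by Lemma \ref{lem:cover}. Its fibers are homeomorphic to $E^2$.

On $X$ we have $\Theta=0$, that is,
\begin{equation}\label{eq:hodge}
\frac{dt}{t}=t^{-1}\omega_1+t^{p-1}\omega_2.
\end{equation}
The first term is regular over $t\neq0$ and the second over $t\neq\infty$. Thus the cocycle $dt/t$ becomes a coboundary on $X$.

\emph{Part (2):} Let $A$ be a supersingular abelian surface that is not a product of elliptic curves. Such surfaces exist and have $a$-number one \cite{Oort}, so $\Car$ is nilpotent and nonzero on $H^0(A,\Omega^1)$. Choose a basis $\alpha,\beta$ of this space with $\Car(\alpha)=\beta$ and $\Car(\beta)=0$. On $Z=\PP^1\times A^2$, consider the closed forms
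\begin{equation}
\Theta=\alpha_1+t^{p^2}\alpha_2-t^{p-1}dt,\qquad \Theta'=\beta_1+t^p\beta_2-dt.
\end{equation}
They satisfy $\Car(\Theta)=\Theta'$ and $\Car(\Theta')=0$. Hence, locally over $t\neq\infty$, we can write $\Theta'=dh$ and then $\Theta-h^{p-1}dh=dh'$. The span of $\Theta$ and $\Theta'$ is the span of $dh$ and $dh'$. Over $s\neq\infty$ the same argument applies to the regular forms
\[
s^{p^2}\Theta=s^{p^2}\alpha_1+\alpha_2+s^{p^2-p-1}ds,\qquad
s^p\Theta'=s^p\beta_1+\beta_2+s^{p-2}ds.
\]
On each chart the two forms are pointwise independent in $\Omega^1_{Z/\PP^1}$. So they span a locally exact subbundle $\cN$ of rank two, and $X=Z(\cN)$ is smooth and projective over $\PP^1$, with fibers homeomorphic to $A^2$.

On $X$ we have
\begin{equation}\label{eq:derham}
\frac{dt}{t}=t^{-p}\alpha_1+t^{p^2-p}\alpha_2.
\end{equation}
The two terms are regular over $t\neq0$ and $t\neq\infty$ respectively, and now both are closed. Thus $c_1(\pi^*\cO(1))=0$ in $H^2_{\mathrm{dR}}(X)$. Since $\pi^*$ is an edge map of the Leray spectral sequence, the latter does not degenerate at $E_2$. The crystalline statement follows from the exact sequence
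\[
H^2_{\mathrm{cris}}(X/W(k))\xrightarrow{\ p\ }H^2_{\mathrm{cris}}(X/W(k))\longrightarrow H^2_{\mathrm{dR}}(X).
\]

Finally, let $C\to X$ be a multisection of degree $n$ in either example. The pull-back of $c_1(\cO(1))$ to $H^1(C,\Omega^1)=H^2_{\mathrm{dR}}(C)=k$ is $n$. It vanishes, so $p$ divides $n$.
\end{proof}

\subsection{Curves of small genus}

We now impose many relations at once. The aim is to force given locally exact forms to vanish on every curve whose genus is small compared with its degree.

\begin{lemma}\label{lem:forms}
Let $S$ be a smooth connected projective variety, $M$ a globally generated line bundle on $S$, and $f_1,\dots,f_m\in H^0(S,M^p)$. Let $d\geq1$. There are an integer $n$ and a locally exact subbundle $\cN\subset\Omega^1_{S\times E^n}$ such that $Y=(S\times E^n)(\cN)$ has the following properties.
\begin{enumerate}
\item The projection $Y\to S$ is smooth.
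\item Let $C\to Y$ be a morphism from a curve, with projection $\phi:C\to S$. If
\begin{equation}\label{eq:small}
2g(C)-2<p\,d\,\deg\phi^*M,
\end{equation}
then every $\nabla f_\mu$ pulls back to zero in $H^0(C,\phi^*M^p\otimes\Omega^1_C)$.
\item The projection $Y\to S$ has a section over the common zero scheme of the $f_\mu$.
\item Suppose that $\langle\sigma\rangle$ acts on $(S,M)$, that $M$ is generated by invariant sections, and that $\sigma^*f_\mu=\zeta f_\mu$ for all $\mu$. Then $\cN$ can be chosen so that the diagonal action on $S\times E^n$ lifts to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cK=(M^{-d})^{\oplus a}$. Since $M^{d+1}$ is globally generated, for suitable $a$ there is a surjection $b:\cK\to M^{\oplus m}$. Since $M^d$ is globally generated, for suitable $n$ there is an embedding $c:\cK\to\cO_S^{\oplus n}$ as a subbundle. Define a vector bundle $V$ by the exact sequence
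\begin{equation}\label{eq:V}
0\longrightarrow\cK\xrightarrow{(c,b)}\cO_S^{\oplus n}\oplus M^{\oplus m}\xrightarrow{\ q\ }V\longrightarrow0.
\end{equation}
Because $b$ is surjective, the restriction of $q$ to $\cO_S^{\oplus n}$ is surjective. We pull all of these bundles back to $S\times E^n$ and set
\[
\xi=(\omega_1,\dots,\omega_n,\nabla f_1,\dots,\nabla f_m),\qquad
\Theta=(F^*q)(\xi)\in H^0(S\times E^n,F^*V\otimes\Omega^1).
\]
Let $\cN$ be the image of $\Theta$, regarded as a map $F^*V^\vee\to\Omega^1_{S\times E^n}$.

\emph{Part (1):} Choose local primitives $\lambda_\nu$ of the $\omega_\nu$. Since $F^*q$ is horizontal, we have
\begin{equation}\label{eq:h}
\Theta=\nabla h,\qquad h=(F^*q)(\lambda_1,\dots,\lambda_n,f_1,\dots,f_m).
\end{equation}
Let $v_1,\dots,v_\rho$ be a local frame of $V$ on $S$, and write $h=\sum_j h_jv_j^{[p]}$. Then $\cN$ is spanned by the $dh_j$. If $(q_{j\nu})$ is the matrix of $q$ on $\cO_S^{\oplus n}$, the image of $dh_j$ in $\Omega^1_{S\times E^n/S}$ is $\sum_\nu q_{j\nu}^p\,\omega_\nu$. The matrix $(q_{j\nu})$ has rank $\rho$ at every point, and hence so does $(q_{j\nu}^p)$. Thus $\cN$ is a locally exact subbundle to which Lemma \ref{lem:cover} (2) applies.

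\emph{Part (2):} The form $\Theta$ pulls back to zero on $Y$, and hence on $C$. The sequence \eqref{eq:V} remains exact under pull-back. So the pull-back of $\xi$ to $C$ is a section of the subbundle
\[
\phi^*F^*\cK\otimes\Omega^1_C=(\phi^*M^{-pd}\otimes\Omega^1_C)^{\oplus a}.
\]
By \eqref{eq:small}, this is a sum of line bundles of negative degree. Therefore all components of $\xi$ vanish on $C$.

\emph{Part (3):} On a neighborhood $U$ of $0\in E$, choose a primitive of $\omega$ that vanishes at $0$, and use it for every $\lambda_\nu$. The section $h$ of \eqref{eq:h} is then defined on all of $S\times U^n$. By \eqref{eq:local}, the part of $Y$ over this open set is the subscheme $\{y^{[p]}=h\}$ of the total space of $V$. If $T$ is the common zero scheme of the $f_\mu$, then $h$ vanishes on $T\times\{0\}$, and $y=0$ is a section over $T$.

\emph{Part (4):} Take the entries of $b$ and $c$ to be invariant sections. Then \eqref{eq:V} is equivariant for the trivial linearization of $\cO_S^{\oplus n}$. Since $\sigma^*\xi=\zeta\xi$, we have $\sigma^*\Theta=\zeta\Theta$. So $\cN$ is invariant, and Lemma \ref{lem:cover} (3) applies.
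\end{proof}

\section{Simply connected families}

\subsection{Cyclic quotients}

We need two facts about automorphisms of order $\ell$. Recall that $\ell\in\{2,3\}$ and $\ell\neq p$.

\begin{lemma}\label{lem:resolution}
Let $Y\to B$ be a smooth morphism of smooth connected projective varieties, and let $\sigma$ be an automorphism of $Y$ over $B$ of order $\ell$. Blow up the fixed locus of $\sigma$, then blow up the fixed locus of the induced action, and call the result $\widehat Y$. Then both centers, as well as $\widehat Y$ and $\widehat Y/\langle\sigma\rangle$, are smooth over $B$. Every fixed point of $Y$ is the image of a fixed point of $\widehat Y$.
\end{lemma}

\begin{proof}
Away from the fixed locus the blow-ups are isomorphisms and the quotient map is \'etale. Near a fixed closed point, choose eigenfunctions $x_1,\dots,x_N$ of $\sigma$ that vanish at the point and whose differentials form a basis of $\Omega^1_{Y/B}$. This is possible because $\ell\neq p$. On a small invariant neighborhood, they define an equivariant \'etale map to $B\times\mathbb A^N$ under which the fixed locus is the inverse image of the fixed locus. Such a map induces \'etale maps on the blow-ups and on their quotients. So we may assume that $Y=B\times\mathbb A^N$, where $x_j$ has weight $a_j\in\mathbb Z/\ell$.

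The fixed locus is cut out by the coordinates of nonzero weight. Consider the chart of its blow-up that corresponds to one such coordinate $x_i$. Its coordinates are $x_i$, the $x_j$ of weight zero, and the ratios $x_j/x_i$ with $j\neq i$ and $a_j\neq0$. Since $\ell\leq3$, the weight $a_j-a_i$ of such a ratio is $0$ or $a_i$. So after the first blow-up, all nonzero weights in a chart are equal. After the second, each chart has exactly one coordinate of nonzero weight. Replacing that coordinate by its $\ell$-th power shows that the quotient of the chart is again an affine space over $B$.

In each chart the center is a coordinate subspace, so it is smooth over $B$. A fixed point lifts to a fixed point by setting all the ratios equal to zero.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $\sigma$ act diagonally on $A=E^n$, and let $A'\to A$ be a $\sigma$-equivariant finite \'etale cover. Suppose that $\sigma$ acts trivially on the fiber over each fixed point of $A$. Then the cover is trivial.
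\end{lemma}

\begin{proof}
Each component of $A'$ meets the fiber over $0$, and so is preserved by $\sigma$. We may therefore assume that $A'$ is connected. Choose an origin above $0$. By the Serre--Lang theorem \cite[\S 18]{Mumford}, $A'$ is an abelian variety and $A'\to A$ is a separable isogeny. The automorphism $\sigma$ of $A'$ fixes the origin, so it is a homomorphism.

On $A$, the endomorphism $1-\sigma$ is an isogeny whose degree is a power of $\ell$. By equivariance, it has the same degree on $A'$. This degree is prime to $p$, so $A$ and $A'$ have the same finite number of fixed points. Since every point above a fixed point is fixed, the cover has degree one.
\end{proof}

\subsection{The construction}

Let $B$, $\Gamma$ and $g$ be as in Proposition \ref{prop:general}. In this subsection we treat the case $r=1$.

Choose a very ample line bundle $H$ on $B$, and sections $\kappa_j\in H^0(B,H^p)$ such that the $\nabla\kappa_j$ generate $H^p\otimes\Omega^1_B$. For example, if the $s_a$ form a basis of $H^0(B,H)$, we can take all the products $s_a^{p-1}s_b$, because
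\[
\nabla(s_a^{p-1}s_b)=s_a^p\otimes d(s_b/s_a).
\]
Choose also $e\geq1$ and finitely many sections $\gamma_i\in H^0(B,H^e)$ whose common zero set is $\Gamma$.

Let $S=B\times\PP^1$, with coordinate $z=z_0/z_1$ on the second factor. Let $\sigma$ act trivially on $B$, and by $\sigma^*z_0=\zeta^{1/p}z_0$ and $\sigma^*z_1=z_1$. Put
\begin{equation}\label{eq:data}
M=H^{e+1}\boxtimes\cO(\ell),\qquad f_{ij}=(\gamma_iz_0z_1^{\ell-1})^p\kappa_j\in H^0(S,M^p),\qquad d=g+2.
\end{equation}
The bundle $M$ is generated by invariant sections, and $\sigma^*f_{ij}=\zeta f_{ij}$. So Lemma \ref{lem:forms} gives a smooth projective morphism $Y\to S$ together with an action of $\sigma$ on $Y$.

By Lemma \ref{lem:resolution}, the projective variety $P=\widehat Y/\langle\sigma\rangle$ is smooth over $B$. The invariant function $z^\ell$ defines a morphism $w:P\to\PP^1$. Over $\Gm=\PP^1\setminus\{0,\infty\}$ the action of $\sigma$ is free. There we have $\widehat Y=Y$, the map $Y\to P$ is an \'etale $\langle\sigma\rangle$-torsor, and $P\to B\times\Gm$ is smooth.

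Choose an automorphism $\psi$ of $\PP^1$ that maps $\{0,\infty\}$ into $\Gm$, and define
\begin{equation}\label{eq:X}
X=\{(x_1,x_2)\in P\times_BP:\ w(x_2)=\psi(w(x_1))\}.
\end{equation}
This is the fiber product of two copies of $P$ over $B\times\PP^1$. At every point of $X$, at least one of $w(x_1)$ and $w(x_2)$ lies in $\Gm$, and then the projection to the other copy of $P$ is smooth at that point. Hence the projection $\pi:X\to B$ is smooth and projective.

\begin{lemma}\label{lem:section}
The morphism $\pi$ has a section over $\Gamma$.
\end{lemma}

\begin{proof}
The $f_{ij}$ vanish on $\Gamma\times\PP^1$. By Lemma \ref{lem:forms} (3), for each $w_0\in\Gm(k)$ there is a section $\Gamma\to P$ on which $w=w_0$. Choose $w_0$ with $\psi(w_0)\in\Gm$, and take the sections for $w_0$ and $\psi(w_0)$.
\end{proof}

\begin{lemma}\label{lem:curves}
If $u:C\to X$ is a morphism from a curve of genus at most $g$, then the differential of $\pi\circ u$ is zero.
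\end{lemma}

\begin{proof}
We may assume that $\pi\circ u$ is nonconstant. Its image is then not contained in $\Gamma$.

For one of the two projections $v:C\to P$, the image of $w\circ v$ meets $\Gm$. Pull back the torsor $Y\to P$ to $(w\circ v)^{-1}(\Gm)$, and let $\widetilde C$ be the smooth completion of a connected component. Then $\widetilde C\to C$ is a tame Galois cover of degree $\delta\in\{1,\ell\}$. As $Y$ is proper, we obtain a morphism $\widetilde C\to Y$. Let $\phi:\widetilde C\to S$ be its projection, and let $\epsilon\geq0$ be the degree of $z:\widetilde C\to\PP^1$.

The cover $\widetilde C\to C$ is ramified only at zeros and poles of $z$, and there are at most $2\epsilon$ of these. By the Riemann--Hurwitz formula,
\[
2g(\widetilde C)-2\leq\delta(2g-2)+2(\ell-1)\epsilon.
\]
Since $\pi\circ u$ is nonconstant, $H$ has degree at least $\delta$ on $\widetilde C$, so $\deg\phi^*M\geq\delta+\ell\epsilon$. Therefore
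\begin{equation}
2g(\widetilde C)-2\leq(2g+2)\deg\phi^*M<p\,d\,\deg\phi^*M.
\end{equation}
By Lemma \ref{lem:forms} (2), all the forms
\[
\nabla f_{ij}=(\gamma_iz_0z_1^{\ell-1})^p\,\nabla\kappa_j
\]
pull back to zero on $\widetilde C$. Neither $z_0$ nor $z_1$ vanishes identically on $\widetilde C$, and the same is true of at least one $\gamma_i$. Hence every $\nabla\kappa_j$ pulls back to zero, so $\widetilde C\to B$ has zero differential. Since $\widetilde C\to C$ is separable, the same holds for $C\to B$.
\end{proof}

\begin{lemma}\label{lem:pi1}
All fibers of $\pi$ are simply connected.
\end{lemma}

\begin{proof}
Fix a geometric point $b$ of $B$, and extend scalars to its residue field. Put $A=E^n$ and $G=\langle\sigma\rangle\times\langle\sigma\rangle$, and let $\sigma_1,\sigma_2$ generate the two factors of $G$. Consider
\[
D=\{(z,z')\in\PP^1\times\PP^1:\ (z')^\ell=\psi(z^\ell)\}.
\]
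This is a fiber product of two cyclic covers with disjoint branch loci, so it is smooth. It is an ample divisor, so it is connected. We have $D/G=\PP^1$, and the nontrivial stabilizers of points of $D$ are $\langle\sigma_1\rangle$ and $\langle\sigma_2\rangle$.

Forming fiber products over $\PP^1$ as in \eqref{eq:X}, we obtain $G$-equivariant morphisms
\begin{equation}\label{eq:diagram}
X_b\longleftarrow Q:=\widehat Y_b\times_{\PP^1}\widehat Y_b\longrightarrow Y_b\times_{\PP^1}Y_b\longrightarrow W:=D\times A\times A,
\end{equation}
where $G$ acts trivially on $X_b$. The two middle terms are smooth, for the same reason as $X$. The last arrow is a universal homeomorphism, because $Y_b\to\PP^1\times A$ is one.

The centers in Lemma \ref{lem:resolution} are smooth over $B$, so $\widehat Y_b$ is an iterated blow-up of $Y_b$ with centers over $\{0,\infty\}$. In particular it is irreducible and flat over $\PP^1$. Thus $Q$ is flat over $\PP^1$, and the open set $Q^\circ$ on which both values of $w$ lie in $\Gm$ is dense. On $Q^\circ$ the middle arrow of \eqref{eq:diagram} is an open immersion, so that arrow is birational. The first arrow is surjective, and it makes $Q^\circ$ a $G$-torsor over an open subset of $X_b$. It follows that $Q$ and $X_b$ are connected.

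Let $X'\to X_b$ be a connected finite \'etale cover, and let $Q'\to Q$ be its pull-back, which is $G$-equivariant. The category of finite \'etale covers is unchanged by universal homeomorphisms, and by birational morphisms of smooth proper varieties \cite[IX.4.10, X.3.4]{SGA1}. So $Q'$ is the pull-back of a $G$-equivariant cover $W'\to W$.

Because $Q'$ comes from $X_b$, each $\sigma_i$ acts trivially on the fibers of $Q'$ over its fixed points. By Lemma \ref{lem:resolution}, every fixed point of $\sigma_i$ in $W$ is the image of a fixed point of $\sigma_i$ in $Q$. Therefore
\begin{equation}\label{eq:inertia}
\sigma_i\text{ acts trivially on the fiber of $W'$ over each fixed point of }\sigma_i.
\end{equation}

We claim that $W'$ is a trivial cover. By the K\"unneth formula for fundamental groups of proper varieties \cite[X.1.7]{SGA1}, it suffices to check this on one slice for each of the three factors of $W$.
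\begin{itemize}
\item Let $x\in D$ be fixed by $\sigma_1$. On $\{x\}\times A\times\{0\}$ the cover is trivial by \eqref{eq:inertia} and Lemma \ref{lem:abelian}. The second copy of $A$ is handled in the same way, using $\sigma_2$.
\item On $D\times\{0\}\times\{0\}$, all stabilizers act trivially on the fibers by \eqref{eq:inertia}. So the cover descends to an \'etale cover of $D/G=\PP^1$, and is trivial.
\end{itemize}

Thus $W'$ is a disjoint union of copies of $W$. Since $\sigma_1$ and $\sigma_2$ have fixed points, \eqref{eq:inertia} shows that $G$ preserves each copy. Hence $Q'\to Q$ has a $G$-equivariant section. Its restriction to $Q^\circ$ descends to a section of $X'$ over a nonempty open subset of $X_b$. As $X'$ is irreducible, it has degree one.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Put $X_0=B$ and $\Gamma_0=\Gamma$. Given $X_i$ and $\Gamma_i$, let $X_{i+1}\to X_i$ be the result of the construction \eqref{eq:X} for this pair. Then $X_{i+1}$ is smooth, connected and projective. Let $\Gamma_{i+1}\subset X_{i+1}$ be the image of the section in Lemma \ref{lem:section}. It is isomorphic to $\Gamma$, so the construction can be repeated. We take $X=X_r$.

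Property (2) holds by construction. For (1), apply Lemma \ref{lem:pi1} and the homotopy exact sequence of a smooth proper morphism \cite[X.1.4]{SGA1} to the successive maps $(X_{i+1})_b\to(X_i)_b$.

For (3), let $C\to X_r$ be a morphism from a curve of genus at most $g$. By Lemma \ref{lem:curves}, the composite $C\to X_{r-1}$ has zero differential. A function on $C$ with zero differential is a $p$-th power, so this composite factors through $C\to C^{(p)}$. The curve $C^{(p)}$ has the same genus as $C$, and (3) follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B=\PP^1\times\PP^1$. For $n=2,3$, choose a smooth curve $C_n\subset B$ of degree $n$ over the first factor and of degree $g+2$ over the second. Its genus is $(n-1)(g+1)>g$. A nonconstant morphism of curves is a power of Frobenius followed by a separable morphism, so the genus of its source is at least that of its target. Hence $\Gamma=C_2\cup C_3$ satisfies the hypothesis of Proposition \ref{prop:general}.

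Let $X\to B$ be the resulting morphism, and let $\pi$ be its composite with the first projection. Each fiber of $\pi$ is smooth and proper over $\PP^1$ with simply connected fibers, so it is simply connected. The section over $\Gamma$ restricts on $C_2$ and $C_3$ to multisections of degrees $2$ and $3$. Finally, (3) follows from Proposition \ref{prop:general} (3).
\end{proof}

\begin{rem}
The covers of Lemma \ref{lem:cover} are universal homeomorphisms, so each of our families over $\PP^1$ acquires a section after pull-back by a sufficiently high power of Frobenius. Theorem \ref{thm:main} shows that no fixed power suffices for all smooth projective families. We do not know whether some power always does. Our examples also leave open whether the degeneration theorem of \cite{AMS} holds in characteristic $p$ for \'etale cohomology with torsion coefficients prime to $p$.
\end{rem}

\begin{thebibliography}{LLSTT}

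\bibitem[AMS]{AMS} M. Abouzaid, M. McLean and I. Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.

\bibitem[BV]{BV} F. Bernasconi and D. Valloni, \emph{Brauer--Manin obstruction from failure of Kodaira vanishing in positive characteristic}, arXiv:2605.28278.

\bibitem[dJS]{dJS} A. J. de Jong and J. Starr, \emph{Every rationally connected variety over the function field of a curve has a rational point}, Amer. J. Math. \textbf{125} (2003), 567--580.

\bibitem[Eke]{Ekedahl} T. Ekedahl, \emph{Foliations and inseparable morphisms}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 139--149.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[Kat]{Katz} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

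\bibitem[KPS]{KPS} S. Kebekus, J. V. Pereira and A. Smeets, \emph{Failure of the Brauer--Manin principle for a simply connected fourfold over a global function field, via orbifold Mordell}, Duke Math. J. \textbf{171} (2022).

\bibitem[LLSTT]{LLSTT} K.-F. Lai, I. Longhi, T. Suzuki, K.-S. Tan and F. Trihan, \emph{On the $\mu$-invariants of abelian varieties over function fields of positive characteristic}, arXiv:1909.00511.

\bibitem[LMP]{LMP} F. Lalonde, D. McDuff and L. Polterovich, \emph{Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. \textbf{135} (1999), 369--385.

\bibitem[McD]{McDuff} D. McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. \textbf{11} (2000), 665--721.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque \textbf{86} (1981), 109--140.

\bibitem[Mum]{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

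\bibitem[Oor]{Oort} F. Oort, \emph{Which abelian surfaces are products of elliptic curves?}, Math. Ann. \textbf{214} (1975), 35--47.

\bibitem[Pie]{Pieloch} A. Pieloch, \emph{Sections and unirulings of families over $\PP^1$}, arXiv:2110.09494.

\bibitem[Ray]{Raynaud} M. Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}, C. P. Ramanujam---a tribute, Springer, 1978, 273--278.

\bibitem[RS]{RS} A. N. Rudakov and I. R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1269--1307.

\bibitem[Sch]{Schoen} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem[Sei]{Seidel} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

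\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sta]{Starr} J. Starr, \emph{Does every smooth, projective morphism to $\mathbb{CP}^1$ admit a section?}, MathOverflow.

\bibitem[Szp]{Szpiro} L. Szpiro, \emph{Propri\'et\'es num\'eriques du faisceau dualisant relatif}, Ast\'erisque \textbf{86} (1981), 44--78.

\bibitem[Yua]{Yuan} X. Yuan, \emph{Positivity of Hodge bundles of abelian varieties over some function fields}, arXiv:1808.03960.

\end{thebibliography}

\end{document}
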